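\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Impart}{Im}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tow}{tow}
\title[Divergence along all subsequences of prescribed growth]
{Divergence of Fourier series along all subsequences\\ of prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
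\begin{document}

\begin{abstract}
The Fourier partial sums of an integrable function always have a
subsequence that converges almost everywhere. Ul'yanov asked whether its
indices can be kept below a sequence that does not depend on the
function. We show that they cannot. For every sequence \((M_j)\) there is
a real integrable function whose partial sums are unbounded almost
everywhere along every increasing sequence of indices \(m_j\leq M_j\).
Such functions form a dense \(G_\delta\) in \(L^1\). If the bound is
required only for infinitely many \(j\), the answer is reversed, and a
tower of twos of height \(j\) serves for all integrable functions.
The counterexample comes from a finite family of polynomials indexed by
independent digits. A localized chirp merges this family into one
function.
\end{abstract}

\maketitle

\section*{Introduction}
The Fourier series of an integrable function may diverge almost
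everywhere, as Kolmogorov discovered \cite{K23}. He also proved that its
partial sums \(S_mf\) always converge to \(f\) in measure \cite{K25}.
Hence some subsequence \(S_{m_j}f\) converges almost everywhere.
Gosselin showed that the indices have to depend on the function: each
fixed sequence \((m_j)\) fails for some \(f\in L^1\) \cite{G58}.

Ul'yanov asked whether at least the growth of the indices can be
controlled in advance. Is there a sequence \((M_j)\) such that every
\(f\in L^1\) admits increasing indices \(m_j\leq M_j\) with
\(S_{m_j}f\to f\) almost everywhere? The problem is discussed in
Konyagin's address to the 2006 International Congress \cite{Ko06}, and
the closest earlier results are his \cite{Ko04,Ko06}. He proved that such
a majorant exists for each class \(\varphi(L)\) with
\(\varphi(u)/u\to\infty\). He also proved that no fixed iterate of the
exponential function is a majorant for \(L^1\). To our knowledge the
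problem itself has remained open.

We answer it in the negative. Whatever the sequence \((M_j)\), a generic
integrable function has almost everywhere unbounded partial sums along
\emph{all} increasing sequences \(m_j\leq M_j\). We also settle the
weaker form of the question, in which \(m_j\leq M_j\) is required only
infinitely often. For that form a universal majorant does exist.

The difficulty is that the indices are chosen after the function. All we
know is that one of them lies in each window \([N,M_N]\), and these
windows may be arbitrarily long. Simultaneous Diophantine approximation
then supplies indices at which a given finite set of point masses
repeats the same phases. The new step is to play two divergence
mechanisms against each other. At each of finitely many scales \(q\), a
comb of \(q\) kernels gives large sums if the chosen indices all lie
close to multiples of \(q\). An index far from these multiples instead
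detects a new random digit in the positions of a second set of kernels.
If this happens at every scale, the second set gives large sums.

The method is adapted from Nielsen's work on decreasing rearranged
Fourier series \cite[Section~2]{N26}. There, prescribed coefficient
levels dictate the order in which pieces enter the sum, private
coordinates make successive phases independent, and a localized chirp
turns localization in space into localization in frequency. Here degrees
take the place of coefficient levels, and digits take the place of
private coordinates. A circle version of the localized chirp then
converts the random example into a single function, with an error
independent of the size of the probability space. This avoids a union
bound over the possible indices. The two mechanisms, taken separately,
are classical. Combs of kernels with rapidly increasing degrees go back
to \cite{K23}. Point masses in generic or random position were used by
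Stein \cite{S61} and Kahane \cite{Ka85}.

Much more is known when the subsequence is fixed beforehand. Totik
\cite{T82} strengthened Gosselin's theorem to divergence everywhere, and
Konyagin \cite{Ko05} obtained such examples in the classes
\(\varphi(L)\) with \(\varphi(u)=o(u\log\log u)\). For the Walsh system
the dyadic partial sums converge almost everywhere, so Ul'yanov's
question does not arise. Weisz, Xie and Yang \cite{WXY26} recently
characterized the Walsh subsequences that work for all of \(L^1\).
For the full trigonometric sequence, see Gabdullin \cite{Ga26} for recent
divergence results, and Lotfi, Mirek and Yu \cite{LMY26} for a category
form of Kolmogorov's theorem.

Section~\ref{sec:statement} states the two theorems.
Section~\ref{sec:family} constructs the finite family, and
Section~\ref{sec:chirp} merges it into one function. The category
argument is in Section~\ref{sec:category}. These sections are
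self-contained. Section~\ref{sec:positive} proves the positive result,
using classical inequalities from \cite{Z59}.

\section{Statements and notation}\label{sec:statement}

Let \(\T=\mathbb R/\Z\), identified with \([0,1)\), and let \(|E|\) be
the Lebesgue measure of \(E\subseteq\T\). We write
\(\N=\{1,2,\ldots\}\), \(e(t)=e^{2\pi it}\), and \(\|t\|\) for the
distance from \(t\) to \(\Z\). The space \(L^1(\T)\) may be taken over
either the real or the complex numbers. The partial sums are
\[
 S_mf(x)=\sum_{|k|\leq m}\widehat f(k)e(kx)=\int_\T f(t)D_m(x-t)\,dt.
\]
The Dirichlet kernel \(D_m\) is real and even, and
\begin{equation}\label{eq:dirichlet}
 D_m(t)=\sin(2\pi mt)\cot(\pi t)+\cos(2\pi mt),\qquad
 \|D_m'\|_\infty\leq2\pi m(m+1).
\end{equation}

Let \(M=(M_j)_{j\geq1}\) be a sequence of integers with \(M_j\geq j\).
A strictly increasing sequence \((m_j)\) in \(\N\) is
\emph{\(M\)-admissible} if \(m_j\leq M_j\) for all \(j\). It then
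satisfies
\begin{equation}\label{eq:window}
 N\leq m_N\leq M_N\qquad(N\in\N).
\end{equation}
Let \(\D(M)\) be the set of \(f\in L^1(\T)\) such that, for every
\(M\)-admissible sequence,
\[
 \sup_j|S_{m_j}f(x)|=\infty\qquad\text{for almost every }x.
\]
The following theorem answers Ul'yanov's question.

\begin{theorem}\label{thm:main}
For every such \(M\), the set \(\D(M)\) is a dense \(G_\delta\) in
\(L^1(\T)\).
\end{theorem}

The conclusion also covers sequences with \(m_j\leq M_j\) only for
\(j>j_0\). Indeed, replacing their first \(j_0\) terms by
\(1,\ldots,j_0\) makes them admissible. Our second theorem shows that
one cannot go on to replace ``all large \(j\)'' by ``infinitely many
\(j\)''. Put \(\tow(0)=1\) and \(\tow(j+1)=2^{\tow(j)}\).

\begin{theorem}\label{thm:positive}
For every \(f\in L^1(\T)\) there is a strictly increasing sequence
\((m_j)\) such that \(S_{m_j}f\to f\) almost everywhere and
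\(m_j\leq\tow(j)\) for infinitely many \(j\).
\end{theorem}

We use the de la Vall\'ee Poussin kernels \(V_d=2K_{2d-1}-K_{d-1}\),
\(d\in\N\), where \(K_n\) is the Fej\'er kernel of degree \(n\). They are
real, and
\begin{equation}\label{eq:vallee}
 \|V_d\|_1\leq3,\qquad
 S_mV_d=D_m\quad(m\leq d),\qquad
 S_mV_d=V_d\quad(m\geq2d).
\end{equation}
We also need two elementary estimates. For integers \(a\leq b\), for
\(\theta\notin\Z\), for real \(\alpha\), and for \(0<\varepsilon<1\),
\begin{equation}\label{eq:elementary}
 \Bigl|\sum_{h=a}^be(h\theta)\Bigr|\leq\frac1{2\|\theta\|},\qquad
 \bigl|\{t\in\T:|\sin(2\pi t+\alpha)|<\varepsilon\}\bigr|\leq\varepsilon.
\end{equation}
Constants implied by \(O(\cdot)\) are absolute.

\section{The finite construction for a family of polynomials}
\label{sec:family}

\subsection{Statement and order of the parameters}

We first allow the function to depend on a parameter \(y\) in a finite
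set \(Y\). The uniform probability on \(Y\) is denoted by \(\Prob\).

\begin{theorem}\label{thm:family}
Let \(A>0\) and \(0<\varepsilon<1/4\). There is a finite nonempty set
\(Y\), depending only on \(A\) and \(\varepsilon\), with the following
property. For every \(\Psi:\N\to\N\) with \(\Psi(N)\geq N\), there are a
finite set \(\mathcal N\subseteq\N\) and real trigonometric polynomials
\(g_y\), \(y\in Y\), with \(\|g_y\|_1\leq6\), such that
\begin{equation}\label{eq:family}
 \frac1{\#Y}\sum_{y\in Y}
 \Bigl|\Bigl\{x:\max_{N\in\mathcal N}|S_{m(N)}g_y(x)|>A\Bigr\}\Bigr|
 \geq1-10\varepsilon
\end{equation}
for every choice of integers \(m(N)\in[N,\Psi(N)]\), \(N\in\mathcal N\).
\end{theorem}

The indices \(m(N)\) may depend on the whole family, but the same indices
are used for all \(y\). It is essential that \(Y\) is fixed before
\(\Psi\), because in Section~\ref{sec:chirp} the function \(\Psi\) will
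depend on \(\#Y\).

\subsection{A one-sided comb}

The first mechanism works when \(m/q\) is close to an integer. Neighboring
kernels of the comb then have almost the same phase.

\begin{lemma}\label{lem:comb}
Given \(B>0\) and \(0<\varepsilon<1/4\), there is
\(\eta=\eta(B,\varepsilon)\in(0,1/2)\) with the following property. Let
\(q,m,j\) be positive integers such that
\[
 m\geq q\geq\frac1{\varepsilon\eta},\qquad
 \Bigl\|\frac mq\Bigr\|<\eta,\qquad
 I:=\Bigl(\frac{j-1}q,\frac jq\Bigr)\subseteq[\varepsilon,1-\varepsilon].
\]
Then
\[
 \Bigl|\frac1q\sum_{i=j}^qD_m\Bigl(x-\frac iq\Bigr)\Bigr|>B
\]
for all \(x\in I\) outside a set of measure at most \(3\varepsilon/q\).
\end{lemma}

\begin{proof}
Put \(u=j/q-x\) and \(T=q-j\). Then \(T\geq\varepsilon q\geq1/\eta\).
After discarding a subset of \(I\) of measure \(\varepsilon/q\), we have
\(\varepsilon\leq qu<1\). The points \(u+h/q\), \(0\leq h\leq T\), lie in
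\((0,1-\varepsilon]\). On that interval, \eqref{eq:dirichlet} gives
\[
 D_m(t)=\frac{\sin(2\pi mt)}{\pi t}+O(1/\varepsilon).
\]
Choose \(\theta\equiv m/q\pmod1\) with \(|\theta|<\eta\). Since \(D_m\)
is even,
\[
 \frac1q\sum_{i=j}^qD_m\Bigl(x-\frac iq\Bigr)
 =\frac1\pi\Impart\Bigl(e(mu)\sum_{h=0}^T\frac{e(h\theta)}{qu+h}\Bigr)
  +O(1/\varepsilon).
\]
The term \(h=0\) has modulus at most \(1/\varepsilon\). For \(h\geq1\),
the numbers \(1/(qu+h)\) and \(1/h\) differ by at most \(h^{-2}\).
Therefore the last expression equals
\begin{equation}\label{eq:Z}
 \frac1\pi\Impart\bigl(e(mu)Z\bigr)+O(1/\varepsilon),\qquad
 Z=\sum_{h=1}^T\frac{e(h\theta)}h.
\end{equation}
The number \(Z\) does not depend on \(x\in I\).

Let \(T_0=\min\{T,\lfloor1/|\theta|\rfloor\}\), with \(T_0=T\) if
\(\theta=0\). Then \(T_0+1>1/\eta\), and
\[
 \sum_{h=1}^{T_0}\frac{|e(h\theta)-1|}h\leq2\pi|\theta|T_0\leq2\pi.
\]
If \(T_0<T\), summation by parts and \eqref{eq:elementary} bound the
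remaining part of \(Z\) by \(1/(2|\theta|(T_0+1))\leq1/2\). Hence
\[
 |Z|\geq\log(T_0+1)-7\geq\log(1/\eta)-7.
\]

Since \(m\geq q\), the interval \(I\) is covered by at most \(2m/q\)
periods of \(e(mu)\). By \eqref{eq:elementary},
\(|\Impart(e(mu)Z)|\geq\varepsilon|Z|\) outside a subset of \(I\) of
measure at most \(2\varepsilon/q\). At the remaining points the modulus
of \eqref{eq:Z} is at least
\[
 \frac\varepsilon\pi\bigl(\log(1/\eta)-7\bigr)-O(1/\varepsilon).
\]
This exceeds \(B\) when \(\eta\) is small enough in terms of \(B\) and
\(\varepsilon\).
\end{proof}

\subsection{Private digits}

The second mechanism works when \(m/q\) is not close to an integer.
Moving a kernel by a random multiple of \(1/(2q)\) then gives it either
prescribed sign with probability bounded below. The bound must not depend
on \(\eta\).

\begin{lemma}\label{lem:digit}
Let \(\|2\theta\|\geq\eta>0\), let \(H\geq20/\eta\) be an integer, and
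let \(\xi\) be uniform on \(\{0,\ldots,H-1\}\). For every real \(\alpha\)
and every \(\sigma\in\{-1,1\}\),
\[
 \Prob\bigl\{\sigma\sin\bigl(2\pi(\alpha-\theta\xi)\bigr)\geq1/10\bigr\}
 \geq1/10.
\]
\end{lemma}

\begin{proof}
We have \(\|\theta\|\geq\eta/2\). By \eqref{eq:elementary},
\(|\E e(\theta\xi)|\leq1/20\) and \(|\E e(2\theta\xi)|\leq1/40\). Thus
\(X=\sigma\sin(2\pi(\alpha-\theta\xi))\) satisfies
\[
 |\E X|\leq\frac1{20},\qquad \E|X|\geq\E X^2\geq\frac12-\frac1{80}.
\]
Its positive part has mean \((\E|X|+\E X)/2>1/5\). Since \(X\leq1\), this
mean is at most \(1/10+\Prob\{X\geq1/10\}\).
\end{proof}

The displaced kernels will stay close to \(r\) equally spaced points. For
an integer \(r\geq4\), put
\[
 G=\{x\in\T:\|rx\|\geq\varepsilon\},\qquad
 a_k(x)=\frac1r\cot\pi\Bigl(x-\frac kr\Bigr)\quad(1\leq k\leq r).
\]
Then \(|G|=1-2\varepsilon\), and \(\|x-k/r\|\geq\varepsilon/r\) on \(G\).

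\begin{lemma}\label{lem:weights}
For \(x\in G\),
\[
 \frac14\log\frac r4\leq\sum_{k=1}^r|a_k(x)|\leq\frac r\varepsilon.
\]
\end{lemma}

\begin{proof}
The upper bound follows from \(|\cot\pi t|\leq1/(\pi\|t\|)\). For each
integer \(1\leq h\leq r/4\), exactly one of the points \(x-k/r\) lies in
\(((h-1)/r,h/r)\) modulo one. Since \(\cot\pi t\geq1/(4t)\) on
\((0,1/4]\), the corresponding \(a_k(x)\) is at least \(1/(4h)\). Summing
over \(h\) gives the lower bound.
\end{proof}

\subsection{Polynomials with ordered degrees}\label{sec:parameters}

Fix \(A\) and \(\varepsilon\) as in Theorem~\ref{thm:family}. Choose
integers \(r\geq4\) and then \(L\geq1\) so that
\begin{equation}\label{eq:rL}
 \frac1{40}\log\frac r4>A+3,\qquad(1-10^{-r})^L<\varepsilon.
\end{equation}
With the notation of Lemma~\ref{lem:comb}, set
\begin{equation}\label{eq:B}
 B=L\Bigl(A+4+\frac{r+3}\varepsilon\Bigr),\qquad
 \eta=\eta(B,\varepsilon),\qquad H=\lceil20/\eta\rceil.
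\end{equation}
Let \(Y\) be the set of arrays
\[
 y=(y_{k,s})_{1\leq k\leq r,\ 1\leq s\leq L},\qquad
 y_{k,s}\in\{0,\ldots,H-1\}.
\]
Under \(\Prob\), the digits \(y_{k,s}\) are independent and uniform. All
choices so far depend only on \(A\) and \(\varepsilon\).

Now let \(\Psi\) be given. Choose an integer
\(q_1\geq1/(\varepsilon\eta)\) so large that
\begin{equation}\label{eq:q1}
 |\cot\pi(t-\tau)-\cot\pi t|\leq1
 \qquad\text{if }\|t\|\geq\varepsilon/r\text{ and }|\tau|\leq H/q_1.
\end{equation}
There are \(L\) stages. Once \(q_s\) is known, define
\[
 N_{s,1}=q_s,\qquad
 d_{s,j}=\Psi(N_{s,j})\quad(1\leq j\leq q_s),\qquad
 N_{s,j+1}=2d_{s,j}\quad(1\leq j<q_s).
\]
Write \(d_s=d_{s,q_s}\). If \(s<L\), choose an integer
\begin{equation}\label{eq:qs}
 q_{s+1}\geq2\pi Hd_s(d_s+1).
\end{equation}
In particular \(q_{s+1}\geq2d_s\geq2q_s\). The windows
\(W_{s,j}=[N_{s,j},d_{s,j}]\) therefore follow one another in the
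lexicographic order of \((s,j)\). Let \(\mathcal N\) be the set of their
left endpoints.

The combs and their average are
\[
 \nu_s(x)=\frac1{q_s}\sum_{i=1}^{q_s}V_{d_{s,i}}\Bigl(x-\frac i{q_s}\Bigr),
 \qquad \nu=\frac1L\sum_{s=1}^L\nu_s.
\]
They do not depend on \(y\). Let \(w\) be defined in the same way as
\(\nu\), with each kernel replaced by its absolute value. Then
\(\|\nu\|_1\leq\|w\|_1\leq3\). Next put
\[
 t_{k,s}(y)=\frac kr+\sum_{l=1}^s\frac{y_{k,l}}{2q_l}\quad(0\leq s\leq L),
 \qquad
 \mu_y(x)=\frac1r\sum_{k=1}^rV_{d_L}\bigl(x-t_{k,L}(y)\bigr).
\]
Our family is
\[
 g_y=\mu_y+\nu.
\]
These are real trigonometric polynomials with \(\|g_y\|_1\leq6\).

An index from stage \(s\) cuts the comb \(\nu_s\) at a prescribed tooth,
and it is too small to detect the digits of later stages.

\begin{lemma}\label{lem:sums}
Let \(m\in W_{s,j}\) be an integer. For every \(x\in\T\),
\begin{equation}\label{eq:nu}
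 \Bigl|S_m\nu(x)-\frac1{Lq_s}\sum_{i=j}^{q_s}
       D_m\Bigl(x-\frac i{q_s}\Bigr)\Bigr|\leq w(x)+1.
\end{equation}
For every \(x\in G\) and \(y\in Y\),
\begin{equation}\label{eq:mu}
 \Bigl|S_m\mu_y(x)-\sum_{k=1}^ra_k(x)
       \sin\bigl(2\pi m(x-t_{k,s}(y))\bigr)\Bigr|\leq3.
\end{equation}
\end{lemma}

\begin{proof}
If \((l,i)\) precedes \((s,j)\), then \(m\geq2d_{l,i}\). By
\eqref{eq:vallee}, the operator \(S_m\) leaves the corresponding kernel
unchanged. Together these kernels contribute at most \(w(x)\) in modulus.
For every other pair we have \(m\leq d_{l,i}\), so the kernel is replaced
by \(D_m\). If \(l>s\), then also \(m<q_l\), and hence
\[
 S_m\nu_l(x)=\frac1{q_l}\sum_{i=1}^{q_l}D_m\Bigl(x-\frac i{q_l}\Bigr)=1.
\]
This proves \eqref{eq:nu}.

Since \(m\leq d_L\),
\[
 S_m\mu_y(x)=\frac1r\sum_{k=1}^rD_m\bigl(x-t_{k,L}(y)\bigr).
\]
If \(s<L\), then \(|t_{k,L}-t_{k,s}|\leq H/q_{s+1}\). As \(m\leq d_s\),
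it follows from \eqref{eq:dirichlet} and \eqref{eq:qs} that replacing
\(t_{k,L}\) by \(t_{k,s}\) changes this average by at most one. Now
insert the formula for \(D_m\) from \eqref{eq:dirichlet}. The cosine
terms contribute at most one. Finally, \(|t_{k,s}-k/r|\leq H/q_1\). By
\eqref{eq:q1}, replacing \(\cot\pi(x-t_{k,s})\) by \(\cot\pi(x-k/r)\)
changes the average by at most one more. This proves \eqref{eq:mu}.
\end{proof}

\subsection{The two cases}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Use the objects of Subsection~\ref{sec:parameters}. Let integers
\(m_{s,j}=m(N_{s,j})\in W_{s,j}\) be given.

\emph{Case 1: there is a stage \(s\) such that
\(\|m_{s,j}/q_s\|<\eta\) for all \(1\leq j\leq q_s\).}
The cells \(((j-1)/q_s,j/q_s)\) contained in
\([\varepsilon,1-\varepsilon]\) have total measure at least
\(1-2\varepsilon-2/q_s\geq1-4\varepsilon\). On each such cell apply
Lemma~\ref{lem:comb} with \(q=q_s\) and its own index \(m=m_{s,j}\). The
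exceptional sets have total measure at most \(3\varepsilon\). Discard
them, and also discard \(\T\setminus G\) and \(\{w>3/\varepsilon\}\).
The remaining set has measure at least \(1-10\varepsilon\).

Let \(x\) be a remaining point in the \(j\)-th cell. By
Lemmas~\ref{lem:weights} and \ref{lem:sums} and by \eqref{eq:B},
\[
 |S_{m_{s,j}}g_y(x)|
 >\frac BL-\Bigl(\frac3\varepsilon+1\Bigr)-\Bigl(\frac r\varepsilon+3\Bigr)
 =A
\]
for every \(y\in Y\). Thus \eqref{eq:family} holds.

\emph{Case 2: every stage \(s\) contains a chosen index \(p_s=m_{s,j(s)}\)
with \(\|p_s/q_s\|\geq\eta\).}
Fix \(x\in G\). Choose signs \(\sigma_s\in\{-1,1\}\) with
\(\sigma_sS_{p_s}\nu(x)\geq0\). These signs do not depend on \(y\). With
the convention \(\sgn0=1\), let \(E_s\subseteq Y\) be the event that
\[
 \sigma_s\sgn(a_k(x))\sin\bigl(2\pi p_s(x-t_{k,s}(y))\bigr)\geq\frac1{10}
 \qquad\text{for all }1\leq k\leq r.
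\]
It is determined by the digits of stages \(1,\ldots,s\). We have
\[
 p_s(x-t_{k,s})=p_s(x-t_{k,s-1})-\theta_sy_{k,s},\qquad
 \theta_s=\frac{p_s}{2q_s},\qquad\|2\theta_s\|\geq\eta.
\]
Condition on the digits of all stages before \(s\). The first term on the
right is then fixed, while \(y_{1,s},\ldots,y_{r,s}\) remain independent
and uniform. By Lemma~\ref{lem:digit}, the conditional probability of
\(E_s\) is at least \(10^{-r}\). Successive conditioning and
\eqref{eq:rL} give
\[
 \Prob\Bigl(\bigcup_{s=1}^LE_s\Bigr)\geq1-(1-10^{-r})^L>1-\varepsilon.
\]
For \(y\in E_s\), it follows from \eqref{eq:mu},
Lemma~\ref{lem:weights} and \eqref{eq:rL} that
\[
 \sigma_sS_{p_s}g_y(x)\geq\sigma_sS_{p_s}\mu_y(x)
 \geq\frac1{10}\sum_{k=1}^r|a_k(x)|-3>A.
\]
Integrating over \(x\in G\) shows that the left side of
\eqref{eq:family} is at least \(1-3\varepsilon\).
\end{proof}

\section{A localized chirp and transfer to a single function}
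\label{sec:chirp}

The successful values of \(y\) in Theorem~\ref{thm:family} depend on the
indices, so we cannot simply select one member of the family. We place
all members on separate arcs of the circle instead.

\subsection{Separating the spectra}

The localized-chirp identity of \cite[Lemma~2.2]{N26} shows that, after
multiplication by a bilinear phase, indicators of disjoint sets have
disjoint spectra. On the circle we use the phase \(e(nyx)\) on the arc
\[
 J_y=\Bigl[\frac yn,\frac{y+1}n\Bigr),\qquad y=0,\ldots,n-1.
\]
The resulting spectra are only approximately disjoint, but the error in
a partial sum is bounded independently of \(n\).

\begin{lemma}\label{lem:chirp}
Let \(\phi\in C^\infty(\mathbb R)\) have compact support in \((0,1)\) and
satisfy \(0\leq\phi\leq1\). There is a constant \(C_\phi\) with the
following property. Let \(n\in\N\), and let \(g_0,\ldots,g_{n-1}\) be
trigonometric polynomials with \(\|g_y\|_1\leq1\). Put
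\[
 F(x)=\sum_{y=0}^{n-1}\phi(nx-y)\,e(nyx)\,g_y(n^2x),\qquad0\leq x<1.
\]
Then \(F\in C^\infty(\T)\) and \(\|F\|_1\leq1\). For all \(m\in\N\) and
\(x\in J_y\),
\begin{equation}\label{eq:chirp}
 \bigl|S_mF(x)-\phi(nx-y)\,e(nyx)\,(S_{\lfloor m/n^2\rfloor}g_y)(n^2x)\bigr|
 \leq C_\phi.
\end{equation}
\end{lemma}

\begin{proof}
The function \(\phi_y(x)=\phi(nx-y)\) is smooth on \(\T\) and supported
in \(J_y\). This arc consists of \(n\) full periods of \(g_y(n^2x)\).
Hence \(\|F\|_1\leq n^{-1}\sum_y\|g_y\|_1\leq1\).

The Fourier transform of \(\phi\) on \(\mathbb R\) decays rapidly. By
rescaling,
\[
 |\widehat\phi_y(l)|\leq\frac cn\Bigl(1+\frac{|l|}n\Bigr)^{-3}
 \qquad(l\in\Z),
\]
where \(c\) depends only on \(\phi\). Also \(|\widehat g_y(k)|\leq1\).
Consider the absolutely convergent expansion
\[
 F(x)=\sum_{l\in\Z}\sum_{y=0}^{n-1}\sum_{k\in\Z}
      \widehat\phi_y(l)\,\widehat g_y(k)\,e\bigl((l+ny+n^2k)x\bigr).
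\]
The sum \(S_mF\) keeps the terms with \(|l+ny+n^2k|\leq m\). Let \(F_m\)
keep instead the terms with \(|ny+n^2k|\leq m\).

The map \((y,k)\mapsto ny+n^2k\) is a bijection onto \(n\Z\). For fixed
\(l\), the two selections differ only at the multiples of \(n\) in the
symmetric difference of \([-m,m]\) and \([-m-l,m-l]\). The integers in
this symmetric difference lie in two runs of at most \(|l|\) consecutive
integers. So at most \(2(1+|l|/n)\) pairs \((y,k)\) are affected, and
\[
 \|S_mF-F_m\|_\infty
 \leq\frac{2c}n\sum_{l\in\Z}\Bigl(1+\frac{|l|}n\Bigr)^{-2}\leq6c.
\]

In \(F_m\) the summation over \(l\) is unrestricted. Thus, for
\(x\in J_y\),
\[
 F_m(x)=\phi_y(x)\,e(nyx)\sum_{k:\,|ny+n^2k|\leq m}\widehat g_y(k)e(kn^2x).
\]
Since \(0\leq ny<n^2\), this range of \(k\) differs from
\(\{|k|\leq\lfloor m/n^2\rfloor\}\) in at most two elements. This proves
\eqref{eq:chirp} with \(C_\phi=6c+2\).
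\end{proof}

\begin{remark}
Without the factors \(e(nyx)\), the spectra of all \(n\) pieces would
cluster around the same multiples of \(n^2\). A partial sum cutting such
a cluster could leave an error of order \(\log n\). In our application
\(n=H^{rL}\), so this error would exceed the gain of order \(\log r\).
The chirp spreads the clusters evenly. Its effect on the main term in
\eqref{eq:chirp} is a unimodular factor common to all \(m\).
\end{remark}

\subsection{The finite example}

We can now construct one function that works for all admissible
sequences.

\begin{proposition}\label{prop:finite}
Let \(M\) be as in Section~\ref{sec:statement}, and let \(A>0\) and
\(0<\delta<1\). There are a real function \(P\in C^\infty(\T)\) with
\(\|P\|_1\leq1\) and an integer \(R\) such that
\[
 \Bigl|\Bigl\{x:\max_{j\leq R}|S_{m_j}P(x)|>A\Bigr\}\Bigr|>1-\delta
\]
for every \(M\)-admissible sequence \((m_j)\).
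\end{proposition}

\begin{proof}
Put \(\varepsilon=\delta/13\). Choose \(\phi\) as in
Lemma~\ref{lem:chirp}, equal to one on an interval of length
\(1-\varepsilon\). Let
\[
 A'=6(A+C_\phi)/\varepsilon.
\]
Theorem~\ref{thm:family}, applied to \(A'\) and \(\varepsilon\), gives a
set \(Y\). Let \(n=\#Y\), and identify \(Y\) with \(\{0,\ldots,n-1\}\).
Now take
\[
 \Psi(N)=M_{n^2N},
\]
and let \(\mathcal N\) and \((g_y)\) be the corresponding set and family.
Form \(F\) from the polynomials \(g_y/6\) as in Lemma~\ref{lem:chirp}.
Set \(P=\Repart F\) and \(R=n^2\max\mathcal N\).

Let \((m_j)\) be admissible. By \eqref{eq:window}, the integers
\(m(N)=\lfloor m_{n^2N}/n^2\rfloor\) satisfy \(N\leq m(N)\leq\Psi(N)\).
The map that sends \(x\in J_y\) to \((y,n^2x)\in Y\times\T\) carries
Lebesgue measure to the product of \(\Prob\) and Lebesgue measure.
Write \(y=y(x)\) for the index of the arc containing \(x\). By
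\eqref{eq:family},
\begin{equation}\label{eq:large}
 \max_{N\in\mathcal N}|(S_{m(N)}g_y)(n^2x)|>A'
\end{equation}
outside a set of measure at most \(10\varepsilon\).

We have \(\phi(nx-y)=1\) outside a set of measure at most
\(\varepsilon\). We also have \(|\cos(2\pi nyx)|\geq\varepsilon\) outside
a set of measure at most \(\varepsilon\). Indeed, the cosine equals one
on \(J_0\), while for \(y\geq1\) the arc \(J_y\) consists of \(y\) full
periods and \eqref{eq:elementary} applies.

The operators \(S_m\) commute with taking real parts, and each \(g_y\) is
real. Outside the three exceptional sets, \eqref{eq:chirp} and
\eqref{eq:large} therefore give
\[
 \max_{N\in\mathcal N}|S_{m_{n^2N}}P(x)|>\frac{\varepsilon A'}6-C_\phi=A.
\]
Their total measure is at most \(12\varepsilon<\delta\).
\end{proof}

\section{Generic divergence}\label{sec:category}

Proposition~\ref{prop:finite} involves only finitely many partial sums,
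so its conclusion survives small perturbations. This allows us to finish
with Baire's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an integer \(k\geq2\), let \(U_k\) be the set of \(f\in L^1(\T)\) for
which there is an \(R\) such that
\begin{equation}\label{eq:U}
 \Bigl|\Bigl\{\max_{j\leq R}|S_{m_j}f|>k\Bigr\}\Bigr|>1-\frac1k
\end{equation}
for every \(M\)-admissible sequence.

\emph{Openness.}
Let \(f\in U_k\), with a corresponding \(R\). There are only finitely
many admissible initial segments \((m_1,\ldots,m_R)\). Hence there is an
\(\alpha>0\) such that all the inequalities \eqref{eq:U} remain true when
the level \(k\) on the left is raised to \(k+\alpha\). Since
\(\|S_mh\|_\infty\leq(2m+1)\|h\|_1\), every function sufficiently close
to \(f\) belongs to \(U_k\).

\emph{Density.}
Let \(g\) be a trigonometric polynomial and let \(\rho>0\). All partial
sums of \(g\) are bounded by \(b=\sum_l|\widehat g(l)|\). Apply
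Proposition~\ref{prop:finite} with \(A=(k+b)/\rho\) and \(\delta=1/k\).
Then \(g+\rho P\in U_k\), and its distance from \(g\) is at most
\(\rho\). It is real if \(g\) is real. As trigonometric polynomials are
dense, so is \(U_k\).

By Baire's theorem, \(\bigcap_kU_k\) is a dense \(G_\delta\). It remains
to identify this set with \(\D(M)\).

Suppose that \(f\in\bigcap_kU_k\) and that \((m_j)\) is admissible. The
sets \(\{\sup_j|S_{m_j}f|>k\}\) decrease with \(k\) and have measure
greater than \(1-1/k\). Their intersection therefore has measure one,
and \(f\in\D(M)\).

Conversely, let \(f\in\D(M)\) and fix \(k\). The admissible sequences
form a closed subset of the compact space
\(\prod_j\{1,\ldots,M_j\}\). For each \(R\), those satisfying
\eqref{eq:U} form a relatively open subset. These subsets increase with
\(R\), and they cover all admissible sequences because \(f\in\D(M)\). By
compactness one value of \(R\) serves for all of them. Thus
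\(f\in U_k\).
\end{proof}

\section{Convergent subsequences and consequences}\label{sec:positive}

\subsection{Selecting finitely many partial sums}

For Theorem~\ref{thm:positive} we use three classical inequalities; see
\cite[Chapters~IV, VII and XIII]{Z59}. Let \(\widetilde h\) denote the
conjugate function, the principal value convolution of \(h\) with
\(\cot\pi t\). For \(h\in L^1(\T)\), \(g\in L^2(\T)\), \(\lambda>0\) and
\(m\in\N\),
\begin{equation}\label{eq:classical}
 \begin{gathered}
 |\{|\widetilde h|>\lambda\}|\leq C\|h\|_1/\lambda,\qquad
 |\{|S_mh|>\lambda\}|\leq C\|h\|_1/\lambda,\\
 \Bigl\|\sup_{k\geq0}|S_{2^k}g|\Bigr\|_2\leq C\|g\|_2.
 \end{gathered}
\end{equation}
Here and below \(C\) denotes an absolute constant, which may change from
line to line.

If \(K\) indices may be chosen after the function, their maximal sum
satisfies a weak-type bound independent of \(K\).

\begin{lemma}\label{lem:select}
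There is an absolute constant \(K_0\) with the following property. Let
\(h\in L^1(\T)\) and \(\lambda>0\) satisfy \(\|h\|_1\leq\lambda\), and
let \(K\geq K_0\) be an integer. Then there is a set \(\Lambda\) of \(K\)
integers in \([K,\tow(K)]\) such that
\[
 \Bigl|\Bigl\{\max_{m\in\Lambda}|S_mh|>12\lambda\Bigr\}\Bigr|
 \leq C\|h\|_1/\lambda.
\]
\end{lemma}

\begin{proof}
By scaling, assume that \(\lambda=1\), and put \(\delta=\|h\|_1\leq1\).
The Calder\'on--Zygmund decomposition at height one gives
\(h=g+\sum_Qb_Q\). The \(Q\) are disjoint dyadic arcs, each \(b_Q\) is
supported in \(Q\) and has mean zero, and
\[
 \|g\|_2^2\leq2\delta,\qquad\sum_Q|Q|\leq\delta,\qquad
 \sum_Q\|b_Q\|_1\leq2\delta.
\]
Let \(\Omega\) be the union of the concentric arcs \(3Q\), so that
\(|\Omega|\leq3\delta\).

\emph{Choice of a range of scales.}
Put \(I=\lfloor K/4\rfloor\), \(n_0=K\), and
\(n_{i+1}=2^{2^{2^{n_i}}}\). For large \(K\) we have \(K\leq\tow(I)\),
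and hence \(n_I\leq\tow(4I)\leq\tow(K)\). Choose \(0\leq i<I\) so that
\[
 b_2=\sum_{1/n_{i+1}<|Q|\leq1/n_i}b_Q
 \qquad\text{satisfies}\qquad\|b_2\|_1\leq2\delta/I.
\]
Write \(n=n_i\). Let \(b_1\) be the sum of the \(b_Q\) with \(|Q|>1/n\),
and let \(b_3\) be the sum of those with \(|Q|\leq1/n_{i+1}\).

\emph{Choice of the indices.}
For \(x\notin\Omega\) and \(m\in\Z\), define
\[
 \Phi_m(x)=\int_\T b_1(t)e(-mt)\cot\pi(x-t)\,dt.
\]
In this integral \(\|x-t\|\geq1/n\), and \(\|b_1\|_1\leq2\). Using
\(|\cot\pi u-\cot\pi v|=|\sin\pi(u-v)|/|\sin\pi u\sin\pi v|\), we obtain
\[
 |\Phi_m(x)|\leq n,\qquad
 |\Phi_m(x)-\Phi_m(x')|\leq2n^2\|x-x'\|\qquad(x,x'\notin\Omega).
\]
Divide \(\T\) into \(n^2\) equal arcs. In each arc that meets
\(\T\setminus\Omega\), choose one point outside \(\Omega\). Attach to
\(m\) the integer parts of the real and imaginary parts of \(\Phi_m\) and
\(\Phi_{-m}\) at these points. There are at most \((2n+1)^{4n^2}\)
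possible lists. If \(m\) and \(m'\) have the same list, then
\(|\Phi_{\pm m}-\Phi_{\pm m'}|\leq6\) outside \(\Omega\).

Since \(n\geq K\geq K_0\), the interval \([K,2^{2^n}/3]\) contains more
than \(K(2n+1)^{4n^2}\) integers \(k\), provided \(K_0\) is large. Hence
\(K\) of the corresponding numbers \(m=2^k\) have the same list. Let
\(\Lambda\) consist of these numbers. They satisfy
\[
 m\geq K,\qquad m^3\leq n_{i+1}\leq\tow(K).
\]

\emph{The four estimates.}
Fix \(m_0\in\Lambda\). By \eqref{eq:dirichlet}, for \(m\in\Lambda\) and
outside \(\Omega\),
\[
 |S_mb_1|\leq\tfrac12\bigl(|\Phi_m|+|\Phi_{-m}|\bigr)+2
 \leq\tfrac12\bigl(|\Phi_{m_0}|+|\Phi_{-m_0}|\bigr)+8.
\]
Outside \(\Omega\), the functions \(\Phi_{\pm m_0}\) agree with the
conjugate functions of \(b_1(t)e(\mp m_0t)\). By \eqref{eq:classical},
\(\max_{m\in\Lambda}|S_mb_1|\leq9\) outside a set of measure at most
\(C\delta\).

The other two inequalities in \eqref{eq:classical} give
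\[
 \Bigl|\Bigl\{\max_{m\in\Lambda}|S_mb_2|>1\Bigr\}\Bigr|
 \leq CK\delta/I\leq C\delta,\qquad
 \Bigl|\Bigl\{\max_{m\in\Lambda}|S_mg|>1\Bigr\}\Bigr|\leq C\delta.
\]
Finally, each \(b_Q\) has mean zero. For \(m\in\Lambda\) this yields
\[
 \|S_mb_3\|_\infty\leq\frac{2\|D_m'\|_\infty}{n_{i+1}}
 \leq\frac{4\pi m(m+1)}{m^3}\leq1.
\]
Adding the four bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Choose trigonometric polynomials \(f_i\) such that \(h_i=f-f_i\)
satisfies \(\|h_i\|_1\leq4^{-i}\). We construct finite sets \(\Lambda_i\)
successively. Take \(K_i\geq K_0\) larger than the degree of \(f_i\) and
than all elements of the earlier sets. Let \(\Lambda_i\) be given by
Lemma~\ref{lem:select} for \(h_i\), \(\lambda=2^{-i}\) and \(K=K_i\).

For \(m\in\Lambda_i\) we have \(S_mf-f=S_mh_i-h_i\). Hence
\[
 \Bigl|\Bigl\{\max_{m\in\Lambda_i}|S_mf-f|>13\cdot2^{-i}\Bigr\}\Bigr|
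 \leq C2^{-i}.
\]
Let \((m_j)\) enumerate \(\bigcup_i\Lambda_i\) in increasing order. By
the Borel--Cantelli lemma, \(S_{m_j}f\to f\) almost everywhere. If
\(m_j\) is the largest element of \(\Lambda_i\), then \(j\geq K_i\), and
so \(m_j\leq\tow(K_i)\leq\tow(j)\).
\end{proof}

\subsection{The scope of the two theorems}

We do not claim that the height of the tower in
Theorem~\ref{thm:positive} is optimal. However, no enlargement of the
majorant can ensure that the bound holds on a set of indices of positive
lower density.

\begin{corollary}
For every sequence \((M_j)\) of positive integers there is a real
\(f\in L^1(\T)\) with the following property. Suppose that \((m_j)\) is
strictly increasing and that \(\sup_j|S_{m_j}f|<\infty\) on a set of
positive measure. Then, for every \(c>0\), the set
\(\{j:m_j\leq cM_j\}\) is disjoint from \([N,N^2]\) for infinitely many
\(N\). In particular, it has lower density zero.
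\end{corollary}

\begin{proof}
Put \(M_N'=N\max_{j\leq N^2}M_j\), and take a real \(f\in\D(M')\).
Suppose that for every large \(N\) there is a \(j\in[N,N^2]\) with
\(m_j\leq cM_j\). Then \(m_N\leq m_j\leq M_N'\) for all large \(N\).
After changing finitely many terms, the sequence is \(M'\)-admissible.
This contradicts \(f\in\D(M')\).
\end{proof}

\begin{remark}
Suppose that \(M_j\geq2j\). Then the exceptional null set in the
definition of \(\D(M)\) has to depend on the sequence, and divergence
everywhere along all admissible sequences is impossible. Indeed,
Marcinkiewicz's strong summability theorem \cite[Chapter~XIII]{Z59}
states that, for \(f\in L^1(\T)\),
\[
 \frac1N\sum_{m=1}^N|S_mf(x)-f(x)|^2\longrightarrow0
 \qquad\text{for almost every }x.
\]
At each such point the partial sums converge along a set of indices of
density one. Up to finitely many terms, this set is an admissible
sequence.
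\end{remark}

\end{document}
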